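\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[The reduced fiber ring of an arbitrary ideal]{Chains of Rational Curves and the Reduced Fiber Ring of an Arbitrary Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
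Let $R$ be a reduced standard graded algebra of dimension $\ell\geq 1$ over an algebraically closed field $K$. We prove that $R$ is the reduced fiber ring of a graded ideal in a polynomial ring if and only if $\Proj R$ carries a linear $K^*$-action whose lowest fixed locus is irreducible and unirational, and whose other fixed points are all upper ends of orbits. For ideals which need not be graded we prove that $R$ is a fiber ring, without dividing by nilpotent elements, if and only if $\Proj R$ is rationally chain connected. In both cases $\ell$ variables suffice.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a nonzero ideal in a polynomial ring $A$ over an algebraically closed field $K$ of any characteristic, and let $\mm$ be the ideal generated by the variables. The fiber ring of $I$ is $\FF(I)=\bigoplus_{r\geq 0}I^r/\mm I^r$.

By the work of Northcott and Rees \cite{NR}, the reduced ring $\FF(I)_{\red}$ determines the analytic spread of $I$ and tells which elements generate a reduction of $I_\mm$. For graded $I$ it also carries the slope $p$ of the eventually linear function $\reg(I^t)=pt+c$, see \cite{CHT,KO}. Its structure is well understood for two classes of ideals. If $I$ is generated by forms of one degree $d$, then $\FF(I)=K[I_d]$, and one obtains the coordinate rings of the unirational varieties. If $I$ is an extremal monomial ideal, then Singla \cite{SI} showed that $\FF(I)_{\red}$ is glued from semigroup rings along the compact faces of the Newton polyhedron. Polini, Sammartano and Ulrich \cite{PSU} recently described $\FF(I)_{\red}$ for all monomial ideals. In this paper we determine which rings occur for arbitrary graded ideals, and which occur for arbitrary ideals.

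In Section 2 we give the necessary conditions. Any two points of $Y=\Proj\FF(I)_{\red}$ are joined by a chain of rational curves. This goes back to Murre \cite{MU}; see Hacon and McKernan \cite{HM} for an extension to singular varieties. If $I$ is graded, then the degrees of its generators define an action of $K^*$ on $Y$. The generators of least degree give a unirational subvariety $Y_0$, and one can descend from every point of $Y$ to $Y_0$ along orbits.

In Section 3 we show in Theorem \ref{graded} that these two properties of the action characterize the reduced fiber rings of graded ideals. The ideal can be found in $\ell=\dim Y+1$ variables, which is the least possible number. In place of one Newton polyhedron, the construction uses one Newton polygon for each irreducible component of $Y$, and attaches these polygons to different hypersurfaces. Ordering fixed points by means of orbits is familiar from Bia\l ynicki-Birula \cite{BB}, and separating pieces by convex exponents is familiar from Viro's patchworking \cite{VI}.

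In Section 4 we drop the grading, and in return we control the nilpotent elements. Theorem \ref{local} says that a reduced standard graded algebra $R$ of dimension $\ell$ is isomorphic to $\FF(I)$ for some $I$ if and only if $\Proj R$ is rationally chain connected. Such a ring is then a fiber ring in every Noetherian local $K$-algebra with residue field $K$ and dimension at least $\ell$. For example, this applies to the coordinate ring of every embedded smooth Fano variety, and to the Stanley--Reisner ring of every connected simplicial complex.

In Section 5 we consider $\mm$-primary ideals. In two variables they realize all connected unions of rational curves. In more variables they are much more special: if $K=\CC$ and $Y$ is smooth, then $Y$ has the rational cohomology of a projective space. We do not obtain a classification of the $\mm$-primary case in more than two variables, or of the nonreduced fiber rings.

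\section{Some Preliminaries on Fiber Rings, Arcs and Chains}

All rings and fields are $K$-algebras, and all homomorphisms are $K$-linear. We set $S=K[y_0,\ldots,y_N]$. A point of $\PP^N$ may have coordinates in any extension field of $K$, and we write it as a nonzero vector. We call it a {\em generic point} of an irreducible set $Z\subset\PP^N$ if the forms in $S$ which vanish at it are exactly those which vanish on $Z$.

Let $A$ be a polynomial ring or a power series ring over $K$ in at least one variable, and let $\mm$ be generated by the variables. Let $f=(f_0,\ldots,f_N)\in A^{N+1}$ be nonzero, and let $I=(f)$ be the ideal of its entries. We denote by $D(f)$ the kernel of the surjection $S\to\FF(I)$, $y_i\mapsto f_i+\mm I$, and by $Y(f)\subset\PP^N$ its zero set. Thus for a form $G$ of degree $\rho$,
\[
G\in D(f)\iff G(f)\in\mm I^\rho .
\]

Let $\Omega$ be a field. For a vector $\psi$ with entries in $\Omega((s))$ we write $v(\psi)$ for the least order of its entries. If $\psi\neq 0$, then $\lim\psi$ denotes the point obtained from $s^{-v(\psi)}\psi$ by putting $s=0$. An {\em arc} is a homomorphism $\gamma\colon A\to\Omega[[s]]$ with $\gamma(\mm)\subset(s)$. When an arc is fixed, we write $v(g)$ for $v(\gamma(g))$.

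\begin{Lemma}\label{arcs}
If $\gamma$ is an arc with $\gamma(f)\neq0$, then $\lim\gamma(f)\in Y(f)$. Conversely, every point of $Y(f)$ is equal to $\lim\gamma(f)$ for an injective arc $\gamma$ over a sufficiently large field.
\end{Lemma}

\begin{proof}
If $G\in D(f)$ is a form of degree $\rho$, then $v(G(f))>\rho\,v(f)$. Hence $G$ vanishes at $\lim\gamma(f)$.

The set $Y(f)$ is the fiber over $\mm$ of the blowup of $I$, embedded in $\PP^N_A$ by $f$. Let $c$ be a point of $Y(f)$, and let $\OO$ be the local ring of the blowup at the underlying scheme point. There is a discrete valuation ring $V$ of the fraction field of $A$ which dominates $\OO$, see \cite[Tag 00PH]{ST}. Since $K$ is perfect, the completion of $V$ is $K$-isomorphic to $L[[s]]$, where $L$ is the residue field of $V$, see \cite[Theorem 28.3]{MA}. Embed $L$ and the field of coordinates of $c$ into one field $\Omega$, compatibly with the residue field of $\OO$. Then $A\subset V\subset\Omega[[s]]$ is the required arc.
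\end{proof}

From now on $\fa\subset S$ is a graded radical ideal with nonempty zero set $Y\subset\PP^N$, and we put $R=S/\fa$ and $\ell=\dim R$. We fix $\rho_0\geq1$ such that $\fa$ is generated in degrees at most $\rho_0$.

A {\em curve} on $Y$ over a field $L$ is a vector
\[
\varphi(t)=c_0+c_1t+\cdots+c_dt^d\in L[t]^{N+1},\qquad d\geq1,\quad c_d\neq0,
\]
whose entries have no common factor, such that $G(\varphi)=0$ for all $G\in\fa$. It defines a nonconstant morphism $\PP^1_L\to Y_L$. We say that it starts at $c_0$ and ends at $c_d$. A {\em chain} is a finite, possibly empty, sequence of curves, each starting where the preceding one ends. The set $Y$ is {\em rationally chain connected} if for every algebraically closed field $\Omega\supset K$, any two $\Omega$-points of $Y$ are joined by a chain over $\Omega$.

It is enough to find such a chain over some extension of $\Omega$. Indeed, the coefficients of the chains with given degrees and given end points form a constructible set defined over $\Omega$, and the Nullstellensatz applies.

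Our chains will depend on parameters. The next lemma places these parameters on a hypersurface.

\begin{Lemma}\label{hypersurface}
Let $n\geq1$, and let $L$ be a finitely generated field of transcendence degree $n-1$ over $K$. There are infinitely many pairwise nonassociate irreducible polynomials $q\in K[z]=K[z_1,\ldots,z_n]$ such that the completion of $K[z]_{(q)}$ can be identified with $L[[q]]$.
\end{Lemma}

\begin{proof}
A separating transcendence basis and a primitive element exhibit $L$ as the function field of a hypersurface in $\Aff^n$. This hypersurface has infinitely many translates. Take their equations, and apply \cite[Theorem 28.3]{MA}.
\end{proof}

\section{Chains of Curves in the Special Fiber}

The following is Murre's theorem \cite{MU} in the form in which we need it. We include a short proof.

\begin{Proposition}\label{murre}
The set $Y(f)$ is rationally chain connected.
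\end{Proposition}

\begin{proof}
Completion does not change the fiber ring, so we may assume that $A=K[[x_0,\ldots,x_n]]$. By Lemma \ref{arcs}, two given points are $\lim\gamma_0(f)$ and $\lim\gamma_1(f)$ for arcs $\gamma_0,\gamma_1$ over one algebraically closed field $\Omega$. Consider the homomorphism
\[
A\longrightarrow B=\Omega[t][[s]],\qquad x_i\longmapsto(1-t)\gamma_0(x_i)+t\gamma_1(x_i).
\]
The ring $B$ is regular of dimension two, and $IB\neq0$. After finitely many blowups of closed points we obtain $W\to\Spec B$ such that $I\OO_W$ is invertible, see \cite[Tag 0AHH]{ST}. So $W$ maps to the blowup of $I$, and the subset $s=0$ of $W$ maps to $Y(f)$. This subset is a connected union of one affine line and finitely many projective lines over $\Omega$. The sections $t=0$ and $t=1$ lift to $W$, and their closed points map to the two given points. Since the map on the affine line extends to $\PP^1$, we obtain a chain joining them.
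\end{proof}

A {\em system of weights} for $Y$ consists of integers $w_0,\ldots,w_N\geq0$ such that $\fa$ is also homogeneous when $y_i$ has degree $w_i$. For a vector $c$, let $c^{(k)}$ be obtained by replacing all entries $c_i$ with $w_i\neq k$ by zero. Then $K^*$ acts on $Y$ by $t\cdot c=\sum_kt^kc^{(k)}$. The fixed locus is the union of the sets
\[
Y_k=\{c\in Y: c=c^{(k)}\}.
\]
If $c\in Y$ is not fixed, then its first and its last nonzero component lie on $Y$. We call them the {\em lower end} and the {\em upper end} of the orbit of $c$. We call the weights {\em admissible} if
\begin{enumerate}
\item[(a)] $Y_0$ is nonempty, irreducible and unirational, and
\item[(b)] for all $k>0$, every point of $Y_k$ is the upper end of an orbit in $Y$.
\end{enumerate}
The upper ends in $Y_k$ are the image of a locally closed subset of $Y$ under $c\mapsto c^{(k)}$. Hence it makes no difference whether (b) is tested over $K$ or over an algebraically closed extension. For the same reason, a $K$-point which is an upper end over an extension is an upper end over $K$.

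\begin{Proposition}\label{necessary}
Let $f_0,\ldots,f_N$ be nonzero forms in a polynomial ring $A$, and let $d$ be the least of their degrees. Then $w_i=\deg f_i-d$ are admissible weights for $Y(f)$.
\end{Proposition}

\begin{proof}
The ideal $D(f)$ is homogeneous for these weights, and so is its radical. The part of weight zero of $\FF(I)$ is the domain $\bigoplus_r(I_d)^r$. Hence $Y_0$ is the closure of the image of the rational map given by $I_d$. This proves (a).

Let $c\in Y_k$ with $k>0$. Choose an injective arc $\gamma$ with $\lim\gamma(f)=c$, and put $e_j=v(f^{(j)})$. Then $e_k<e_j$ for all $j\neq k$, and $e_0<\infty$. For a rational number $\alpha>0$ consider the arc $x_i\mapsto s^\alpha\gamma(x_i)$, after adjoining a root of $s$. Along this arc, $f^{(j)}$ has order $\alpha d+\alpha j+e_j$. Choose the least $\alpha>0$ such that $\alpha j+e_j=\alpha k+e_k$ for some $j\neq k$. It exists because $e_0<\infty$, and every such $j$ is smaller than $k$. The limit of $f$ along the new arc is a point of $Y(f)$ which is not fixed, and whose upper end is $c$. This proves (b).
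\end{proof}

\section{The reduced fiber ring of a graded ideal}

In this section we prove the converse of Proposition \ref{necessary}. We first encode an ascending sequence of orbits by one vector and one convex function.

Fix admissible weights for $Y$. A {\em ladder} over $L$ is a vector $c\in L^{N+1}$ together with integers $0=k_0<k_1<\cdots<k_r$, where $r\geq1$, such that $c^{(k_j)}\neq0$ for all $j$, $c^{(k)}=0$ for $k>k_r$, and each of the truncations
\[
c^{[j]}=\sum_{k_{j-1}\leq k\leq k_j}c^{(k)},\qquad j=1,\ldots,r,
\]
lies on $Y$. The ladder {\em spans} an irreducible set $Z$ if $t\cdot c^{[r]}$ is a generic point of $Z$ for $t$ transcendental over $L$. Its {\em profile} is the continuous convex function $a$ on $[0,\infty)$ with $a(0)=0$ which has the slopes
\[
-r,\ \ldots,\ -1,\ 0\qquad\text{on}\qquad[k_0,k_1],\ \ldots,\ [k_{r-1},k_r],\ [k_r,\infty).
\]

\begin{Lemma}\label{ladders}
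Suppose that $Y\neq Y_0$, and let $Z_1,\ldots,Z_h$ be the irreducible components of $Y$ different from $Y_0$. Then $n=\ell-1\geq1$. There exist a field $L$ and pairwise nonassociate polynomials $q_1,\ldots,q_h$ as in Lemma \ref{hypersurface}, ladders $c_\nu$ over $L$ with profiles $a_\nu$, and a vector $b\in K(z)^{N+1}$ such that
\begin{enumerate}
\item $c_\nu$ spans $Z_\nu$ for $\nu=1,\ldots,h$;
\item $b^{(0)}$ is a generic point of $Y_0$;
\item for all $\nu$ and $i$ one has $b_i=q_\nu^{a_\nu(w_i)}u_{\nu i}$, where $u_{\nu i}\in K[z]_{(q_\nu)}$ has residue class $c_{\nu i}\in L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $Z=Z_\nu$ is stable under $K^*$. It is not pointwise fixed. Otherwise $Z\subset Y_k$ for some $k$, and $k>0$ by (a). A point of $Z$ which lies on no other component is then an upper end by (b), and the corresponding orbit must lie in $Z$, a contradiction. In particular $n\geq1$.

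Thus there are coordinates $y_i,y_j$ of different weights which do not vanish on $Z$. Every orbit in the open subset $y_iy_j\neq0$ of $Z$ meets the proper closed subset $y_i=y_j$. Some component $T$ of this subset therefore has $K^*\cdot T$ dense in $Z$, and $\dim T\leq n-1$. Let $\Omega$ be an algebraically closed field of transcendence degree $n-1$ over $K$, and choose a generic point of $T$ over $\Omega$. If the lower end of its orbit is not in $Y_0$, then by (b) it is the upper end of another orbit over $\Omega$. Continuing in this way we reach $Y_0$. After rescaling the vectors so that adjacent ends are equal, these orbits form a ladder $c_\nu$ which spans $Z_\nu$.

Since $Y_0$ is unirational of dimension at most $n$, there is a vector $p\in K[z]^{N+1}$ which is a generic point of $Y_0$. The closure of the graph of $p$ in $\PP^n\times\PP^N$ maps onto $Y_0$. Over $\Omega$, choose in this closure a point above $c_\nu^{(0)}$ and an irreducible curve through it which meets the graph. A branch of this curve gives $\zeta_\nu\in\Omega((s))^n$ with $\lim p(\zeta_\nu)=c_\nu^{(0)}$. This equation persists when $\zeta_\nu$ is changed in sufficiently high order. So we may assume that the entries of $\zeta_\nu$ are Laurent polynomials. Then all $c_\nu$ and $\zeta_\nu$ are defined over a finitely generated field $L\subset\Omega$ of transcendence degree $n-1$.

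Choose $q_1,\ldots,q_h$ by Lemma \ref{hypersurface}. We use the approximation theorem for the $q_\nu$-adic valuations of $K(z)$ and the valuation $-\deg$. It gives $\zeta\in K(z)^n$ which is as close as we wish to $\zeta_\nu(q_\nu)\in L((q_\nu))^n$ for each $\nu$, and such that all entries of $\zeta-z$ have degree at most $0$. By the last condition the entries of $\zeta$ are algebraically independent. Hence $p(\zeta)$ is a generic point of $Y_0$, and its $q_\nu$-adic leading coefficient is a multiple of $c_\nu^{(0)}$. Using approximation again, we multiply $p(\zeta)$ by a rational function so that it becomes regular at each $q_\nu$ with residue class $c_\nu^{(0)}$. We take the result as $b^{(0)}$. Finally we choose the entries $b_i$ with $w_i>0$ by approximation so that (3) holds.
\end{proof}

\begin{Theorem}\label{graded}
Let $R$ be a reduced standard graded $K$-algebra of dimension $\ell\geq1$. The following conditions are equivalent:
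\begin{enumerate}
\item $R\cong\FF(I)_{\red}$ for a graded ideal $I$ in some polynomial ring over $K$;
\item $R\cong\FF(I)_{\red}$ for a graded ideal $I$ in a polynomial ring in $\ell$ variables;
\item $R$ has a presentation $S/\fa$ such that $Y=\Proj R$ has admissible weights.
\end{enumerate}
Given admissible weights $w_i$, the ideal in {\rm(2)} can be generated by forms of degrees $d+\kappa w_i$ for suitable positive integers $d$ and $\kappa$.
\end{Theorem}

\begin{proof}
$(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is Proposition \ref{necessary}.

$(3)\Rightarrow(2)$ Let $n=\ell-1$, $A=K[x_0,\ldots,x_n]$ and $z_i=x_i/x_0$. If $Y=Y_0$, then $Y$ is parametrized by forms in $A$ of one positive degree, and these generate an ideal with fiber ring $R$. So let $Y\neq Y_0$, and take the data of Lemma \ref{ladders}. Fix finitely many generators $G$ of $\fa$ which are forms of degree at most $\rho_0$ and are homogeneous for the weights. We construct a vector $f$ of forms with $Y(f)=Y$.

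\medskip
1.\ Step: The choice of $f$.

\medskip\noindent
Put $\OO_\nu=K[z]_{(q_\nu)}$ and $u_\nu=(u_{\nu0},\ldots,u_{\nu N})$. Let $E_\nu$ be the finite set consisting of
\[
\text{all }u_{\nu i},\qquad\text{all }u_{\nu i}^{-1}\text{ with }c_{\nu i}\neq0,\qquad\text{all }G(u_\nu^{[j]})/q_\nu,
\]
where the truncations are those of the ladder $c_\nu$. Since $G(c_\nu^{[j]})=0$, we have $E_\nu\subset\OO_\nu$.

The ring $\OO=\bigcap_\nu\OO_\nu$ is a principal ideal domain with primes $q_1,\ldots,q_h$. Hence we can write $1=\sum_\nu e_\nu$, where $e_\nu\in\OO$ is divisible by so high a power of $\prod_{\mu\neq\nu}q_\mu$ that $e_\nu E_\nu\subset\OO$. Clearing denominators, we find a form $\delta\in\mm$ such that $\delta(1,z)$ is divisible by no $q_\nu$, and $\delta e_\nu E_\nu\subset A$ for all $\nu$. Let $r_0$ be the largest number $r$ occurring in the ladders, and put
\[
M=3+r_0(\rho_0+3),\qquad g=\delta^M,\qquad\kappa=\deg g .
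\]
Choose a nonzero form $H$ of degree $d>0$ with $Hb_i\in A$ for all $i$, and set
\[
F_i=b_ig^{w_i},\qquad f_i=HF_i .
\]
Then $f_i$ is a form of degree $d+\kappa w_i$. Limits of $f$ can be computed from the proportional vector $F$.

\medskip
2.\ Step: $Y(f)\subset Y$.

\medskip\noindent
By Lemma \ref{arcs} we have to show that $\lim\gamma(F)\in Y$ for every injective arc $\gamma$. Put $\Delta=v(\delta)>0$. Since $\sum e_\nu=1$, there is a $\nu$ with $v(e_\nu)\leq0$. We fix this $\nu$ and omit it from the notation. By the choice of $\delta$, every element of $E$ has order at least $-\Delta$. Put
\[
\beta=v(q),\qquad\omega(k)=\beta a(k)+M\Delta k .
\]
As $F_i=u_iq^{a(w_i)}g^{w_i}$, we obtain
\begin{equation}\label{estimate}
v(F_i)\geq\omega(w_i)-\Delta\ \text{ for all }i,\qquad v(F_i)\leq\omega(w_i)+\Delta\ \text{ if }c_i\neq0 .
\end{equation}

Case 1: $r\beta\leq(M-3)\Delta$. Since $-rk\leq a(k)\leq0$, we have $\omega(k)\geq3\Delta k$. By (\ref{estimate}), all entries of $F$ of positive weight have order at least $2\Delta$, while some entry of weight zero has order at most $\Delta$. Hence $\lim\gamma(F)=\lim\gamma(b^{(0)})\in Y_0$.

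Case 2: $r\beta>(M-3)\Delta$. Then $\beta>(\rho_0+3)\Delta\geq4\Delta$. The function $\omega$ is convex, its slope jumps by $\beta$ at each of $k_1,\ldots,k_r$, and its last slope is $M\Delta>2\Delta$. So its minimum $\omega_0$ is attained at one of $k_0,\ldots,k_r$, and (\ref{estimate}) gives
\[
v(F)\leq\omega_0+\Delta .
\]
At most one slope of $\omega$ lies in $[-2\Delta,2\Delta]$. If there is one, let $[k_{j-1},k_j]$ be the corresponding interval. Otherwise choose an interval $[k_{j-1},k_j]$ on which $\omega$ attains its minimum. In both cases $\omega(k)>\omega_0+2\Delta$ for all integers $k\geq 0$ outside this interval. By (\ref{estimate}) the entries of these weights have order greater than $v(F)$. Therefore $v(F^{[j]})=v(F)$ and $\lim\gamma(F)=\lim\gamma(F^{[j]})$.

Let $G$ be one of the generators of $\fa$, say of degree $\rho$. Only the monomials of $G$ whose variables have weights in $[k_{j-1},k_j]$ contribute to $G(F^{[j]})$. They all have the same degree and the same weight, and $a$ is affine on this interval. So they all pick up the same monomial in $q$ and $g$, whose order is a sum of $\rho$ values of $\omega$. As $G(u^{[j]})/q\in E$, it follows that
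\[
v(G(F^{[j]}))\geq v(G(u^{[j]}))+\rho\omega_0\geq\beta-\Delta+\rho\omega_0>\rho(\omega_0+\Delta)\geq\rho\,v(F^{[j]}).
\]
Hence $G$ vanishes at $\lim\gamma(F)$.

\medskip
3.\ Step: $Y\subset Y(f)$.

\medskip\noindent
Along the arc $x_i\mapsto sx_i$ over the field $K(x_0,\ldots,x_n)$, the limit of $F$ is $b^{(0)}$. Thus $Y_0\subset Y(f)$.

Now fix any $\nu$, and omit it again. We have $A\subset K[z][x_0]\subset L[[q]][x_0]$. With an indeterminate $\tau$, define an arc over $L(\tau)$ by $x_0\mapsto\tau s$ and $q\mapsto s^\kappa$. Then $g=x_0^\kappa g(1,z)$ has order $\kappa$, and its leading coefficient $t\in L^*\tau^\kappa$ is transcendental over $L$. The image of $F_i$ is
\[
s^{\kappa(a(w_i)+w_i)}\bigl(t^{w_i}c_i+\text{terms of positive order}\bigr).
\]
The function $a(k)+k$ is minimal exactly on $[k_{r-1},k_r]$. So the limit of $F$ is $t\cdot c^{[r]}$, a generic point of $Z_\nu$. Hence $Z_\nu\subset Y(f)$.

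\medskip
Thus $Y(f)=Y$. This means that $\fa$ is the radical of $D(f)$, and $\FF(I)_{\red}\cong R$ for $I=(f)$.
\end{proof}

\begin{Corollary}\label{cone}
For every reduced standard graded $K$-algebra $R$, the ring $R[y]$ is the reduced fiber ring of a graded ideal in $\dim R+1$ variables.
\end{Corollary}

\begin{proof}
Give $y$ the weight $0$ and the generators of $R$ the weight $1$. Then $Y_0$ is the vertex of the cone $\Proj R[y]$, and each of the other fixed points is joined to it by an orbit.
\end{proof}

\begin{Example}
Let $I=(x^3y,\ xy(x+y)^3,\ (x+y)^6)\subset K[x,y]$. If the three generators had the same finite order along an arc, then $(v(x),v(y),v(x+y))$ would be proportional to $(3,3,2)$, which is impossible. On the other hand, the arcs with orders $(3,2,2)$, $(2,1,1)$ and $(1,3,1)$ give dense subsets of the three coordinate lines. Hence
\[
\FF(I)_{\red}\cong K[y_0,y_1,y_2]/(y_0y_1y_2).
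\]
Here the components form a cycle, whereas the complex of compact faces of a Newton polyhedron is always contractible.
\end{Example}

\section{The fiber ring of an ideal in a regular local ring}

In this section we prove the converse of Proposition \ref{murre}, with equality of ideals $D(f)=\fa$ in place of equality of zero sets. We cover $Y$ by a single chain, and attach its curves one at a time.

\begin{Lemma}\label{dense}
Let $Y$ be rationally chain connected and $\ell\geq2$. Then there is a chain on $Y$, over a finitely generated field $L$ of transcendence degree $\ell-2$, which starts at a $K$-point, and such that every form in $S$ vanishing on all its curves belongs to $\fa$.
\end{Lemma}

\begin{proof}
Let $Z$ be an irreducible component of $Y$. Since $Y$ is connected, $\dim Z\geq1$. A generic point of $Z$ is joined to a $K$-point by a nonempty chain. The first curve of this chain lies in $Z$, because the generic point lies on no other component. A variety with a rational curve through its geometric generic point is uniruled; that is, there is a dominant rational map $T\times\PP^1\dashrightarrow Z$ with $\dim T=\dim Z-1$, see \cite[IV.1.3]{KOL}. This is a curve $\varphi_Z$ over $K(T)$ such that $\varphi_Z(t)$ is a generic point of $Z$.

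Embed all the fields $K(T)$ into an algebraically closed field $\Omega$ of transcendence degree $\ell-2$. Join a $K$-point to the start of the first curve $\varphi_Z$ by a chain over $\Omega$, the end of this curve to the start of the second, and so on. The resulting chain is defined over a finitely generated field $L\subset\Omega$ of transcendence degree $\ell-2$.
\end{proof}

Let $L$ be as in the lemma, let $n=\ell-1$, and choose $q$ by Lemma \ref{hypersurface}. As before, $A=K[x_0,\ldots,x_n]$ and $z_i=x_i/x_0$. The form $Q=x_0^{\deg q}q$ is a prime element of $A$ which lies in $\mm$ and does not divide $x_0$. We have
\[
A\subset L[[q]][x_0]\subset\widehat\OO=L(x_0)[[q]],
\]
and $\widehat\OO$ is the completion of the discrete valuation ring $A_{(Q)}$. In particular $Q^a\widehat\OO\cap A=Q^aA$ for all $a$.

Let $a\geq1$ and $0\neq c\in L^{N+1}$. We say that $f\in A^{N+1}$ has {\em level $a$ and end $c$} if
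\begin{enumerate}
\item[(i)] $G(f)\in Q^a(f)^\rho$ for every form $G\in\fa$ of degree $\rho$, and
\item[(ii)] $f\equiv\lambda c$ modulo $Q^a\widehat\OO$ for some unit $\lambda\in\widehat\OO$.
\end{enumerate}
It suffices to check (i) on generators of $\fa$. We say that $f$ {\em covers} a curve $\varphi$ over $L$ if there is an arc $\gamma$ over an extension of $L$, with $\gamma(Q)\neq0$ and $\gamma(f)\neq0$, such that $\lim\gamma(f)=\varphi(t)$ for some $t$ which is transcendental over $L$.

\begin{Proposition}\label{attach}
Let $\varphi=c_0+c_1t+\cdots+c_dt^d$ be a curve on $Y$ over $L$. Suppose that $f$ has level $(d+1)a$ and end $c_0$, and covers the curves $\varphi_1,\ldots,\varphi_m$. Then there is a vector $f'$ of level $a$ and end $c_d$ which covers $\varphi_1,\ldots,\varphi_m$ and $\varphi$.
\end{Proposition}

\begin{proof}
Put $U=Q^a$, so that $f\equiv\lambda c_0$ modulo $U^{d+1}$.

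\medskip
1.\ Step: The choice of $f'$.

\medskip\noindent
Modulo $U^{d+1}$, the entries of $\lambda c_k$ are represented by elements of $A_{(Q)}$. Let $\sigma\in A\setminus(Q)$ be a common denominator. Then there are vectors $C_k\in A^{N+1}$ with
\[
C_0=f,\qquad C_k\equiv\lambda\sigma^kc_k\pmod{U^{d+1}\widehat\OO}\quad\text{for }k=0,\ldots,d .
\]
With new variables $X$ and $T$, put $\Phi(X,T)=\sum_kC_kX^{d-k}T^k$.

Modulo $q$, the entries of $\Phi$ are binary forms of degree $d$ over $L(x_0)$ without a common zero. Two general linear combinations of them are coprime, so they generate all forms of degree $2d-1$. By Nakayama's lemma the same holds over $A_{(Q)}$. Hence there is $\delta\in A\setminus(Q)$ with $\delta(X,T)^{2d-1}\subset(\Phi)$ in $A[X,T]$. Comparing degrees we get $\delta(X,T)^j\subset(\Phi)(X,T)^{j-d}$ for all $j\geq2d-1$, and therefore
\begin{equation}\label{conductor}
\delta^\rho(X,T)^{\rho d+d-1}\subset(\Phi)^\rho\qquad\text{for all }\rho\geq1 .
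\end{equation}
For a large integer $e$ we define
\[
\varepsilon=\delta^{\rho_0}x_0^e,\qquad f'=\Phi(U,\varepsilon).
\]
Note that $\sigma$, $\delta$ and the $C_k$ do not depend on $e$.

\medskip
2.\ Step: $f'$ has level $a$ and end $c_d$.

\medskip\noindent
We have $f'\equiv\lambda\sigma^d\varepsilon^dc_d$ modulo $U$, which is (ii). Let $G\in\fa$ be a form of degree $\rho$ with $1\leq\rho\leq\rho_0$. Since $G(\varphi)=0$, all coefficients of $G(\Phi)$ lie in $U^{d+1}A$. By assumption $G(f)=U^{d+1}H(f)$ for a form $H\in A[y_0,\ldots,y_N]$ of degree $\rho$ in the $y_i$. Thus
\[
G(\Phi)-U^{d+1}H(\Phi)
\]
is a binary form of degree $\rho d$ with coefficients in $U^{d+1}A$. Its coefficient of $X^{\rho d}$ is $G(f)-U^{d+1}H(f)=0$, so it is divisible by $T$. Substituting $U$ and $\varepsilon$ and using (\ref{conductor}), we find
\begin{align*}
G(f')-U^{d+1}H(f')&\in U^{d+1}\varepsilon\,(U,\varepsilon)^{\rho d-1}\\
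&\subset U\delta^\rho(U,\varepsilon)^{\rho d+d-1}\subset U(f')^\rho .
\end{align*}
Hence $G(f')\in U(f')^\rho$, which is (i).

\medskip
3.\ Step: $f'$ covers $\varphi_1,\ldots,\varphi_m$.

\medskip\noindent
Let $\gamma$ be an arc by which $f$ covers $\varphi_j$. We have
\[
U^{-d}f'=f+\sum_{k\geq1}C_k(\varepsilon/U)^k
\]
and $v(\varepsilon)\geq e$. So $\lim\gamma(f')=\lim\gamma(f)$ as soon as $e>v(U)+v(f)$.

\medskip
4.\ Step: $f'$ covers $\varphi$.

\medskip\noindent
The residue classes $\bar\sigma$, $\bar\delta$, $\bar\lambda$ modulo $q$ are nonzero elements of $L[x_0]$. For $\bar\lambda$ this follows from $\bar f=\bar\lambda c_0$. Let $o(\sigma)$, $o(\delta)$, $o(\lambda)$ be their orders in $x_0$. With an indeterminate $\tau$, define an arc $\gamma$ over $L(\tau)$ by
\[
x_0\mapsto s^a,\qquad q\mapsto\tau s^\beta,\qquad\beta=e+o(\sigma)+\rho_0\,o(\delta)-a\deg q .
\]
We take $e$ so large that $\beta>a\bigl(o(\lambda)+d\,o(\sigma)+o(\delta)\bigr)$. Then $\gamma(\sigma)$ and $\gamma(\delta)$ have the same leading terms as $\bar\sigma(s^a)$ and $\bar\delta(s^a)$, and
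\[
\gamma(C_k)/\gamma(\sigma)^k=\bar\lambda(s^a)\bigl(c_k+\text{terms of positive order}\bigr).
\]
Moreover
\[
v(U)=a(a\deg q+\beta)=a\bigl(e+o(\sigma)+\rho_0\,o(\delta)\bigr)=v(\sigma\varepsilon).
\]
So $\gamma(\sigma\varepsilon)/\gamma(U)$ is a unit. Its constant term $t$ lies in $L^*\tau^{-a}$ and is transcendental over $L$. Since
\[
U^{-d}f'=\sum_k\frac{C_k}{\sigma^k}\Bigl(\frac{\sigma\varepsilon}{U}\Bigr)^k,
\]
we conclude that $\lim\gamma(f')=\varphi(t)$.
\end{proof}

In the next theorem a local ring is a Noetherian local $K$-algebra with residue field $K$, and fiber rings are taken at its maximal ideal.

\begin{Theorem}\label{local}
Let $R$ be a reduced standard graded $K$-algebra of dimension $\ell\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item $R\cong\FF(I)_{\red}$ for an ideal $I$ in some regular local ring;
\item $\Proj R$ is rationally chain connected;
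\item $R\cong\FF(I)$ for an ideal $I$ in a polynomial ring in $\ell$ variables;
\item every local ring of dimension at least $\ell$ has an ideal $I$ with $R\cong\FF(I)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(4)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(2)$ follows from Proposition \ref{murre} after completion.

$(2)\Rightarrow(3)$ If $\ell=1$, then $Y$ is a point and we take a principal ideal. Let $\ell\geq2$, and let $\varphi_1,\ldots,\varphi_m$ be the chain of Lemma \ref{dense}, with degrees $d_1,\ldots,d_m$. Its starting point is a vector in $K^{N+1}$ on which $\fa$ vanishes. As an element of $A^{N+1}$, this vector has level $\prod_j(d_j+1)$ and is its own end. Applying Proposition \ref{attach} to $\varphi_1,\ldots,\varphi_m$ in turn, we obtain a vector $f$ of level $1$ which covers all these curves.

Since $Q\in\mm$, condition (i) gives $\fa\subset D(f)$. By Lemma \ref{arcs}, every form in $D(f)$ vanishes on all $\varphi_j$. Hence $D(f)\subset\fa$ by Lemma \ref{dense}. Thus $\FF(I)\cong R$ for $I=(f)$.

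$(3)\Rightarrow(4)$ Let $I\subset A=K[x_0,\ldots,x_{\ell-1}]$ be as in (3), and let $B$ be a local ring with $\dim B\geq\ell$. Map the variables to $\ell$ members of a system of parameters of $B$. Divide the completion of $B$ by a prime ideal of dimension $\ell$ which contains the other parameters. The result is a domain $B'$ which is a finite extension of $\widehat A=K[[x_0,\ldots,x_{\ell-1}]]$. We have surjections
\[
\FF(I)\longrightarrow\FF(IB)\longrightarrow\FF(IB').
\]
The Rees algebra of $IB'$ is a finite extension of that of $I\widehat A$, and $\mm B'$ is primary to the maximal ideal of $B'$. By lying over, the kernel of the composite map is contained in every prime ideal of $\FF(I)$. As $\FF(I)$ is reduced, both maps are isomorphisms.
\end{proof}

\begin{Corollary}\label{stanley}
Let $\Sigma$ be a simplicial complex with at least one vertex. The following conditions are equivalent:
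\begin{enumerate}
\item $\Sigma$ is connected;
\item the Stanley--Reisner ring $K[\Sigma]$ is the fiber ring of an ideal in a polynomial ring;
\item $K[\Sigma]$ is the reduced fiber ring of a graded ideal in a polynomial ring.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, $\dim\Sigma+1$ variables suffice.
\end{Corollary}

\begin{proof}
The set $\Proj K[\Sigma]$ is a union of linear spaces, so it is rationally chain connected if and only if $\Sigma$ is connected. By Theorem \ref{local} we get $(3)\Rightarrow(1)\Leftrightarrow(2)$. If $\Sigma$ is connected, number its vertices $0,\ldots,N$ so that each vertex $i>0$ is adjacent to an earlier one. Then the weights $w_i=i$ are admissible, and Theorem \ref{graded} gives (3).
\end{proof}

\begin{Remarks}
(a) Smooth Fano varieties are rationally chain connected by \cite{CA,KMM}. So the coordinate ring of any projective embedding of such a variety is a fiber ring. In characteristic zero, a smooth hypersurface of degree $e>N$ in $\PP^N$, $N\geq2$, has a nonzero regular form of top degree and is not uniruled. Hence the coordinate ring of a smooth hypersurface is the fiber ring of an ideal in a polynomial ring if and only if $e\leq N$.

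(b) The classes in Theorems \ref{graded} and \ref{local} are different. Let $Y$ be the union of two smooth plane conics which meet in four distinct points. Its coordinate ring is a fiber ring in two variables. A linear $K^*$-action on $Y$ fixes the four points, so it is trivial on the plane. Then $Y_0$ is empty or reducible. Therefore this ring is not the reduced fiber ring of a graded ideal in any number of variables.

(c) Theorem \ref{local} does not extend to nonreduced algebras $R$. An ideal of analytic spread one in a regular local ring is integral over a principal ideal, hence principal. So $K[y_0,y_1]/(y_1^2)$ is not the fiber ring of an ideal in such a ring, although its $\Proj$ is one point.
\end{Remarks}

\section{On the fiber ring of an $\mm$-primary ideal}

In two variables Theorem \ref{local} also settles the $\mm$-primary case.

\begin{Corollary}\label{plane}
A reduced standard graded $K$-algebra $R$ is the fiber ring of an $\mm$-primary ideal of $K[x_0,x_1]$ if and only if $\Proj R$ is a connected union of rational curves.
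\end{Corollary}

\begin{proof}
The fiber ring of such an ideal has dimension two, so the condition is necessary by Proposition \ref{murre}. Conversely, Theorem \ref{local} gives $I\subset K[x_0,x_1]$ with $\FF(I)\cong R$. Dividing the generators of $I$ by their greatest common divisor does not change the fiber ring. The new ideal has height two, and it is contained in $\mm$ because $\dim R=2$. Its $\mm$-primary component has the same fiber ring.
\end{proof}

In more variables there is a topological obstruction. It is an application of the decomposition theorem and the relative hard Lefschetz theorem \cite[6.2.5 and 6.2.10]{BBD}.

\begin{Theorem}\label{primary}
Let $I\subset\CC[x_1,\ldots,x_n]$ be an $\mm$-primary ideal such that $Y=\Proj\FF(I)_{\red}$ is smooth. Then $H^*(Y,\QQ)\cong H^*(\PP^{n-1},\QQ)$.
\end{Theorem}

\begin{proof}
Let $\pi\colon X\to\CC^n$ be the blowup of $I$, let $\eta$ be the Chern class of $\OO_X(1)$, and let $IC$ be the intersection complex of $X$. The map $\pi$ is an isomorphism away from the origin, and $Y=\pi^{-1}(0)$ is connected of dimension $n-1$. By the two theorems just cited, $R\pi_*IC\cong\bigoplus_jP^j[-j]$ with semisimple perverse sheaves $P^j$, and $\eta^j\colon P^{-j}\to P^j$ is an isomorphism for $j>0$. Apart from one summand $\QQ[n]$ of $P^0$, all summands are supported at the origin. Taking stalks there, we see that
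\[
\eta^j\colon H^{-j}(Y,IC)\longrightarrow H^j(Y,IC)
\]
is an isomorphism for $0<j<n$.

The natural map $H^k(Y,\QQ)\to H^{k-n}(Y,IC)$ commutes with $\eta$. We claim that it is injective. Let $\mu\colon X'\to X$ be a projective resolution of singularities. Then $IC$ is a direct summand of $R\mu_*\QQ[n]$. The maps $\QQ[n]\to R\mu_*\QQ[n]$ form the one-dimensional space $H^0(X',\QQ)$, so they all factor through the natural map $\QQ[n]\to IC$. Hence the pullback $H^k(Y,\QQ)\to H^k(\mu^{-1}(Y),\QQ)$ factors through $H^{k-n}(Y,IC)$. This pullback is injective, because $Y$ is smooth and a resolution of some component of $\mu^{-1}(Y)$ is a smooth projective variety mapping onto $Y$. This proves the claim.

Now let $\alpha\in H^k(Y,\QQ)$ be a primitive class with $1\leq k\leq n-1$. Then $\eta^{n-k}\alpha=0$, and the above with $j=n-k$ gives $\alpha=0$. By the Lefschetz decomposition, $H^*(Y,\QQ)$ has the basis $1,\eta,\ldots,\eta^{n-1}$.
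\end{proof}

For example, the smooth quadric surface is $\Proj\FF(I)$ for the squarefree monomial ideal $I=(x_1,x_2)(x_3,x_4)$. By Theorem \ref{primary} it does not arise from an $\mm$-primary ideal.

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem{BB} A. Bia\l ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem{CA} F. Campana, {\em Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. {\bf 25} (1992), 539--545.

\bibitem{CHT} S. D. Cutkosky, J. Herzog, N. V. Trung, {\em Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. {\bf 118} (1999), 243--261.

\bibitem{HM} C. D. Hacon, J. McKernan, {\em On Shokurov's rational connectedness conjecture}, Duke Math. J. {\bf 138} (2007), 119--136.

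\bibitem{KO} V. Kodiyalam, {\em Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. {\bf 128} (2000), 407--411.

\bibitem{KOL} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, {\em Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. {\bf 36} (1992), 765--779.

\bibitem{MA} H. Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MU} J. P. Murre, {\em On a connectedness theorem for a birational transformation at a simple point}, Amer. J. Math. {\bf 80} (1958), 3--15.

\bibitem{NR} D. G. Northcott, D. Rees, {\em Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. {\bf 50} (1954), 145--158.

\bibitem{PSU} C. Polini, A. Sammartano, B. Ulrich, {\em Behrend function and blowup algebras}, arXiv:2608.04713.

\bibitem{SI} P. Singla, {\em Minimal monomial reductions and the reduced fiber ring of an extremal ideal}, Illinois J. Math. {\bf 51} (2007), 1085--1102.

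\bibitem{ST} The Stacks Project Authors, {\em The Stacks Project}, https://stacks.math.columbia.edu.

\bibitem{VI} O. Viro, {\em Patchworking real algebraic varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
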